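\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Noncorrelated pattern sequences]{An elementary test for \\ noncorrelation of pattern sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary pattern sequence records the parity of the number of occurrences of prescribed words in the binary expansion of an integer. Konieczny proved that, for words of length at most $\ell$, one can decide in $2^{O(\ell)}$ operations whether such a sequence is noncorrelated. We give a short proof, valid in every base. Each correlation coefficient is exactly an average over an explicit finite interval. Sums of their squares therefore obey a linear recurrence, and the Cayley--Hamilton theorem completes the argument.

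Independently, we show by hand that $2272$ binary pattern sequences of length at most $4$ are noncorrelated, a count originally obtained by computer. We also give a counterexample of length $6$ to the conjectured classification in the dilation-invariant case.
\end{abstract}

\maketitle

\section{Introduction}

One measure of the randomness of a sequence $a$ with values $\pm1$ is given by its correlation coefficients
\[
\gamma_a(m)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}a(n)a(n+m).
\]
The sequence is \emph{noncorrelated} if $\gamma_a(m)=0$ for every $m\ge1$. The Thue--Morse sequence, which records the parity of the number of $1$s in the binary expansion of $n$, fails this test, since its first coefficient is $-1/3$. The Rudin--Shapiro sequence, which counts the word $11$ instead, passes it.

Both are \emph{pattern sequences} $a_A(n)=(-1)^{\#(A,n)}$, where $\#(A,n)$ counts the occurrences of words from a finite set $A$ in the expansion of $n$. Allouche and Liardet \cite{AL} investigated the correlations of generalised Rudin--Shapiro sequences. Zheng, Peng and Kamae \cite{ZPK} found all noncorrelated binary pattern sequences of length at most $3$. Konieczny \cite{K} then proved the following two theorems.

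\begin{alphatheorem}\label{thm:A}
Among the binary pattern sequences of length at most $4$, exactly $2272$ are noncorrelated.
\end{alphatheorem}

\begin{alphatheorem}\label{thm:B}
Fix a base $k\ge2$. Given a set $A$ of patterns of length at most $\ell$, one can decide in $k^{O(\ell)}$ bit operations whether $a_A$ is noncorrelated.
\end{alphatheorem}

Theorem \ref{thm:B} is the central result of \cite{K}, where Theorem \ref{thm:A} is obtained by running the algorithm on a computer. Our main purpose is to simplify its proof.

The original argument uses logarithmic averages to show that correlation sequences of automatic sequences are $k$-regular. It then proves that the ordinary averages exist, solves for the correlations at shift $1$ along residue classes, and builds a spanning set for a space containing the $k$-kernel by repeated tests of linear dependence over $\mathbb Q$. We need none of these steps. Lemma \ref{lem:exact} proves at once that $\gamma_a(m)$ exists and that it equals a finite average. After that, the algorithm just iterates one explicit recurrence, using additions and subtractions of integers. The whole proof is contained in Sections \ref{sec:background}--\ref{sec:verify}.

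Several ingredients come from earlier work. The relation \eqref{eq:basic} is also the starting point of \cite{ZPK} and \cite{K}. Testing exponentially many numbers for vanishing through the sum of their squares is a known device for weighted automata; see \cite{T}, \cite[Section 4.1]{KMOWW} and \cite[Lemma 4.1]{CS}. Recurrences that keep track of carries in fourfold products appear in the study of Gowers norms \cite{KG}. Lemma \ref{lem:exact} is what allows these ideas to be applied directly to the values of $a$.

The last two sections are independent of the algorithm. Besides a proof of Theorem \ref{thm:A} by hand, they contain the following result on dilation-invariant sequences, that is, those with $a(2n)=a(n)$.

\begin{alphatheorem}\label{thm:C}
Let $A$ consist of binary words whose first and last letters are $1$, and let $\ell\ge2$ be the largest length of a word in $A$. The condition $1\{0,1\}^{\ell-2}1\subseteq A$ is sufficient for $a_A$ to be noncorrelated. It is necessary when $\ell\le4$, but not when $\ell=6$.
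\end{alphatheorem}

Sufficiency is proved in \cite{K}. Our argument for it adapts the one that Marcovici, Stoll and Tahay \cite{MST} gave for words of length two. Necessity was checked by computer in \cite{K} for $\ell\le5$ and conjectured for all $\ell$. We do not reprove the case $\ell=5$. The example with $\ell=6$ disproves the conjecture.

\section{Background and definitions}\label{sec:background}

\noindent\textit{\textbf{Convention:} The base $k\ge2$ is fixed, and implied constants may depend on it.}
\smallskip

Let $\Sigma_k=\{0,\dots,k-1\}$. A \emph{pattern} is a word over $\Sigma_k$ with at least one nonzero letter. For a finite set $A$ of patterns, $\#(A,n)$ is the number of occurrences, possibly overlapping, of its elements in the base-$k$ expansion of $n$. As in \cite{K}, the expansion is padded with leading zeros. The sequence $a=a_A$ has \emph{length at most $\ell$} if $A$ can be chosen to contain no longer words.

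Let $\ell\ge1$ bound the lengths of the words in $A$, and put $K=k^\ell$. Let $h(n)$ be $+1$ or $-1$ according as an even or an odd number of words of $A$ are suffixes of the padded expansion of $n$. Deleting the last digit destroys precisely these occurrences. Hence
\begin{equation}\label{eq:basic}
a(n)=h(n)\,a(\floor{n/k}),\qquad\text{where $h$ is $K$-periodic.}
\end{equation}
This is the only property of $a$ used in the proof of Theorem \ref{thm:B}.

\section{Correlation coefficients}\label{sec:correlation}

The product $a(n)a(n+m)$ fails to be periodic in $n$ only because of long carries. Their effect does not change when the scale is multiplied by $k^2$, so it cancels in the difference of two partial sums. This leads to an exact formula.

\begin{lemma}\label{lem:exact}
Let $R$ be a power of $k$, let $1\le m\le R$, and put $P=K^2R$. Then $\gamma_a(m)$ exists and
\[
\gamma_a(m)=\frac1{(k^2-1)P}\sum_{P\le n<k^2P}a(n)a(n+m).
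\]
\end{lemma}

\begin{proof}
For integers $j\ge1$, put
\[
\sigma(j)=\sum_{(j-1)R\le n<jR}a(n)a(n+m),\qquad \delta(j)=a(j-1)a(j).
\]
Iterating \eqref{eq:basic} shows that $a(n)$ is $a(\floor{n/R})$ times a $KR$-periodic sign. In the sum defining $\sigma(j)$ we have $\floor{n/R}=j-1$, while $\floor{(n+m)/R}$ is $j$ for the last $m$ terms and $j-1$ for the others. Thus $\sigma(j)=\alpha(j)+\beta(j)\delta(j)$ with $K$-periodic $\alpha$ and $\beta$. Moreover, \eqref{eq:basic} gives
\[
\delta(j)=\begin{cases}h(j-1)h(j)\,\delta(j/k)&\text{if }k\mid j,\\ h(j-1)h(j)&\text{otherwise.}\end{cases}
\]
This recursion has two consequences.
\begin{enumerate}
\item[(i)] If $K\mid j$, then $\delta(k^2j)=\bigl(h(K-1)h(0)\bigr)^2\delta(j)=\delta(j)$, so $\sigma(k^2j)=\sigma(j)$.
\item[(ii)] If $k^t\nmid j$, then the recursion stops within $t$ steps, so $\delta(j)$ and $\sigma(j)$ are determined by $j\bmod k^tK$.
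\end{enumerate}
Set $\sigma=0$ at non-integers. Then $\sigma(j)-\sigma(j/k^2)$ has period $k^2K^2$. Indeed, it vanishes by (i) when $k^2K\mid j$, and otherwise both terms are determined by $j\bmod k^2K^2$, by (ii). Let $\lambda$ be its mean value, and let $S(X)=\sum_{1\le j\le X}\sigma(j)$ for real $X>0$. Then
\begin{equation}\label{eq:difference}
S(X)-S(X/k^2)=\lambda X+O_{K,R}(1),
\end{equation}
with no error when $X=k^2K^2$.

Adding \eqref{eq:difference} for $X,X/k^2,X/k^4,\dots$, until the argument drops below $1$, gives $S(X)=\lambda k^2X/(k^2-1)+O_{K,R}(\log X)$ as $X\to\infty$. Since $\sum_{n<N}a(n)a(n+m)=S(N/R)+O(R)$, the coefficient $\gamma_a(m)$ exists and equals $\lambda k^2/((k^2-1)R)$. Finally, \eqref{eq:difference} at $X=k^2K^2$ reads
\[
\sum_{P\le n<k^2P}a(n)a(n+m)=\lambda k^2K^2=(k^2-1)P\,\gamma_a(m).\qedhere
\]
\end{proof}

For instance, for the Thue--Morse sequence we may take $k=K=2$ and $R=1$, and we recover $\gamma_a(1)=\frac1{12}\sum_{n=4}^{15}a(n)a(n+1)=-\frac13$.

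\section{Verifying noncorrelation}\label{sec:verify}

\subsection{Setup}
For $t\ge0$, let $B_t$ be the set of integer triples $\bn=(n_1,n_2,m)$ with
\[
K^2k^{t+1}\le n_1,n_2<K^2k^{t+3},\qquad k^t\le m<k^{t+1},
\]
and consider the integer
\[
E_t=\sum_{\bn\in B_t}a(n_1)a(n_1+m)a(n_2)a(n_2+m).
\]
By Lemma \ref{lem:exact} with $R=k^{t+1}$, this is a positive multiple of $\sum_{k^t\le m<k^{t+1}}\gamma_a(m)^2$. Hence $a$ is noncorrelated if and only if $E_t=0$ for all $t\ge0$.

\subsection{Recurrence}
Only finitely many of these conditions have to be checked.

\begin{proposition}\label{prop:test}
Let $d=4K^3$. The sequence $a$ is noncorrelated if and only if $E_0=E_1=\dots=E_{d-1}=0$.
\end{proposition}

\begin{proof}
For a pair of carries $\bc=(c_1,c_2)\in\{0,1\}^2$, write
\[
a_\bc(\bn)=a(n_1)a(n_1+m+c_1)a(n_2)a(n_2+m+c_2),
\]
and define $h_\bc$ from $h$ in the same way. Let $V_t\in\ZZ^d$ be the vector with entries
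\[
V_t(\br,\bc)=\sum_{\bn\in B_t,\ \bn\equiv\br\bmod K}a_\bc(\bn),\qquad \br\in(\ZZ/K\ZZ)^3,\quad \bc\in\{0,1\}^2.
\]
Thus $E_t=\sum_\br V_t(\br,\mathbf 0)$.

The elements of $B_{t+1}$ are the triples $k\bn+\bi$ with $\bn\in B_t$ and $\bi=(i_1,i_2,i_3)\in\Sigma_k^3$, each obtained once. By \eqref{eq:basic},
\[
a_\bc(k\bn+\bi)=h_\bc(k\bn+\bi)\,a_{\bc'}(\bn),\qquad\text{where } c'_j=\floor{(i_j+i_3+c_j)/k}\in\{0,1\}.
\]
Therefore, with $\bi=\br\bmod k$,
\begin{equation}\label{eq:step}
V_{t+1}(\br,\bc)=h_\bc(\br)\sum_{\br'\,:\ k\br'+\bi\equiv\br\bmod K}V_t(\br',\bc').
\end{equation}
So $V_{t+1}=MV_t$ for a $d\times d$ matrix $M$ that does not depend on $t$. By the Cayley--Hamilton theorem, each $V_t$ is a linear combination of $V_0,\dots,V_{d-1}$. Then $E_t$ is the same combination of $E_0,\dots,E_{d-1}$.
\end{proof}

\subsection{Complexity}
It remains to count operations.

\begin{proof}[Proof of Theorem \ref{thm:B}]
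Tabulate $h$ and the first $O(K^2)$ values of $a$. Compute $V_0$ from its definition, which involves $O(K^4)$ terms. Then compute $V_1,\dots,V_{d-1}$ by \eqref{eq:step}, and apply Proposition \ref{prop:test}. Each sum in \eqref{eq:step} has $k^3$ terms, so this takes $O(d^2)$ additions and subtractions. The integers involved have absolute value at most $|B_d|=k^{3d}|B_0|$, and hence have $O(d)$ digits. Since $d=4k^{3\ell}$, the total cost is $k^{O(\ell)}$ bit operations.
\end{proof}

\section{Dilation-invariant sequences}\label{sec:invariant}

For calculations by hand it is convenient to sort the integers $n$ by the length of the carry in $n+m$, as in \cite{MST}. For a word $x=x_1x_2\cdots$, let $|x|$ be its length and $[x]$ the integer it represents. We abbreviate $a([x])$ to $a(x)$, and similarly for other sequences. If $|x|=|y|$, then \eqref{eq:basic} gives
\begin{equation}\label{eq:product}
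a(zx)a(zy)=\prod_{t=1}^{|x|}h(zx_1\cdots x_t)\,h(zy_1\cdots y_t).
\end{equation}
This depends on $z$ only through its last $\ell-1$ letters. Let $C_a(x,y)$ be its average over $z\in\Sigma_k^{\ell-1}$. An \emph{$m$-pair} is a pair $(x,y)$ of words of equal length with $x_1\ne y_1$ and $[y]-[x]=m$.

\begin{lemma}\label{lem:pairs}
For $m\ge1$ we have $\gamma_a(m)=\sum k^{-|x|}C_a(x,y)$, where the sum runs over all $m$-pairs.
\end{lemma}

\begin{proof}
Pad the expansions of $n$ and $n+m$ to the same length and delete their longest common prefix. What remains is an $m$-pair. The integers $n$ that produce a given pair $(x,y)$ form the residue class of $[x]$ modulo $k^{|x|}$, on which $a(n)a(n+m)$ has mean $C_a(x,y)$. Those that produce a pair of length greater than $t$ have density at most $m/k^t$, which tends to $0$.
\end{proof}

Put $\chi(v)=-1$ if $v\in A$, and $\chi(v)=1$ otherwise. We first recover the Hadamard criterion of \cite[Section 5]{K}.

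\begin{proposition}\label{prop:hadamard}
Let $\ell\ge2$. If the matrix $(\chi(iuj))_{i,j\in\Sigma_k}$ has pairwise orthogonal columns for every $u\in\Sigma_k^{\ell-2}$, then $a_A$ is noncorrelated.
\end{proposition}

\begin{proof}
For $z=iu$, the product \eqref{eq:product} is $\chi(iux_1)\chi(iuy_1)$ times a sign independent of $i$. Summing over $i$ shows that $C_a(x,y)=0$ whenever $x_1\ne y_1$. Now apply Lemma \ref{lem:pairs}.
\end{proof}

From now on $k=2$. Let $b=a_A$, where all words of $A$ begin and end with $1$, and the longest has length $\ell\ge2$. Then
\[
Z=\{u\in\{0,1\}^{\ell-2}: 1u1\notin A\}
\]
is a proper subset of $\{0,1\}^{\ell-2}$. For $x_1\ne y_1$ and $|u|=\ell-2$, the observation in the last proof becomes
\begin{equation}\label{eq:flip}
b(1ux)b(1uy)=\chi(1u1)\,b(0ux)b(0uy),
\end{equation}
and therefore
\begin{equation}\label{eq:Z}
C_b(x,y)=2^{2-\ell}\sum_{u\in Z}b(ux)b(uy).
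\end{equation}
In particular $b$ is noncorrelated if $Z=\emptyset$. This is the first assertion of Theorem \ref{thm:C}. The following example proves the last.

\begin{example}
Let $A=1\{0,1\}^31\,\cup\,1\{0,1\}10\{0,1\}1$. Here $\ell=6$ and $100001\notin A$. We claim that $b=a_A$ is noncorrelated.

Let $(x,y)$ be an $m$-pair, extended by zeros on the right, and let $z=z_5z_4z_3z_2z_1$. Sorting the occurrences by their starting position, we find that $b(zx)b(zy)=(-1)^f$, where
\[
f=z_5z_3(1-z_2)+z_4\bigl(1+\mu z_2(1-z_1)\bigr)+z_3(\mu+\nu z_1)+g(z_1,z_2).
\]
Here $\mu=(x_2+y_2)\bmod 2$, and the constant $\nu$ and the function $g$ depend only on $x$ and $y$. The sum of $(-1)^f$ over $z_4$ vanishes unless $\mu=z_2=1$ and $z_1=0$. In that case $f\equiv z_3+g(0,1)\pmod 2$, and the sum over $z_3$ vanishes. So $C_b(x,y)=0$, and Lemma \ref{lem:pairs} proves the claim.
\end{example}

\section{Patterns of length at most four}

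\subsection{Setup}
We use the following factorisation, which also appears in \cite{K}.

\begin{lemma}\label{lem:factor}
The binary pattern sequences of length at most $4$ are exactly the products $a=\pi b$, where $\pi$ is an $8$-periodic sequence of signs with $\pi(0)=1$, and $b=a_A$ for a set $A$ of words of length at most $4$ that begin and end with $1$. Both $\pi$ and $A$ are determined by $a$.
\end{lemma}

\begin{proof}
Every $16$-periodic sequence of signs $h$ with $h(0)=1$ occurs in \eqref{eq:basic}: take as patterns the words $v$ of length $4$ with $h(v)=-1$. So the pattern sequences of length at most $4$ form a group of order $2^{15}$, and it contains all the sequences $\pi$ and $b$. If $b=a_A$ is $8$-periodic, then $b(n)=b(8n)=1$ for all $n$. This forces $A=\emptyset$, since $b(v)=-1$ for a shortest word $v\in A$. Hence the $2^7\cdot2^8$ pairs $(\pi,A)$ give distinct products, which exhaust the group.
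\end{proof}

Below, $a=\pi b$ is as in the lemma, and $\ell$, $\chi$ and $Z$ refer to the set $A$ that defines $b$.

\begin{proposition}\label{prop:necessary}
If $a$ is noncorrelated, then $\ell\ge2$ and $Z=\emptyset$.
\end{proposition}

With $\pi=1$, this gives the remaining assertion of Theorem \ref{thm:C}. We begin with some formulae needed for the proof.

Note that $\gamma_a(8m)=\gamma_b(8m)$. If $A\subseteq\{1\}$, then $b$ is constant or is the Thue--Morse sequence, and Lemma \ref{lem:pairs} gives $\gamma_a(8)\in\{1,-1/3\}$. If $\ell=2$, the proper subset $Z$ is empty. So assume that $\ell\in\{3,4\}$.

For odd $m$, the $8m$-pairs are $(xv,yv)$, where $|v|=3$ and $(x,y)$ is an $m$-pair. The last letters of $x$ and $y$ differ, so the mirror image of \eqref{eq:flip} applies to the average over $v$. Together with \eqref{eq:Z}, this gives
\begin{equation}\label{eq:bracket}
\gamma_a(8m)=4^{2-\ell}\sum_{m\text{-pairs}}2^{-|x|}\langle x,y\rangle,\qquad\text{where }
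\langle x,y\rangle=\sum_{u,w\in Z}b(uxw)b(uyw).
\end{equation}

These series are eventually geometric. Put $\eps=\chi(1)\chi(11)\cdots\chi(1^\ell)$. Lengthening a run of at least $\ell-1$ equal letters by one letter multiplies $b$ by $\eps$ for a run of ones, and by $1$ for a run of zeros. For a run $i^{\ell-2}$ flanked on both sides by the other letter, there is an extra factor $\chi(1i^{\ell-2}1)$.

For $u,w\in\{0,1\}^{\ell-2}$, put
\[
e_j=e_j(u,w)=b(u01^jw)\,b(u10^jw),
\]
and let $w^*$ be the word made of $\ell-2$ copies of the letter $1-w_1$. By the rule above, $e_{\ell-1}=\eps\chi(1w^*1)e_{\ell-2}$, and $e_{j+1}=\eps e_j$ for $j\ge\ell-1$. Hence
\[
\sum_{j\ge\ell-2}2^{\ell-2-j}e_j=\theta(w)e_{\ell-2},\qquad\text{where }\theta(w)=1+\frac{\eps\chi(1w^*1)}{2-\eps}.
\]
For $\eps=1$ and $\eps=-1$ respectively, $\theta(w)$ equals $2$ and $2/3$ if $w^*\in Z$, and it equals $0$ and $4/3$ if $w^*\notin Z$.

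\subsection{Necessity}
We now exhibit a nonzero correlation coefficient whenever $Z\neq\emptyset$.

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
\textit{Case 1: $|Z|=1$.} Write $Z=\{w\}$. Then $w^*\notin Z$, so $0\le\theta(w)<2$. By \eqref{eq:bracket}, $\gamma_a(8)$ is a positive multiple of $2e_0+\theta(w)e_1$ if $\ell=3$, and of $4e_0+2e_1+\theta(w)e_2$ if $\ell=4$. Neither can vanish.

\smallskip
\textit{Case 2: $|Z|=3$.} Now $\ell=4$. Since $\pi$ sees only the last three digits, \eqref{eq:flip} and \eqref{eq:Z} hold with $a$ in place of $b$. The $2$-pairs and the $4$-pairs are $(01^jv,10^jv)$ with $|v|=1$ and $|v|=2$ respectively. As $b$ ignores trailing zeros, Lemma \ref{lem:pairs} gives
\begin{align*}
2^6\gamma_a(2)&=\sum_{w\in\{00,10\}}\ \sum_{u\in Z}\bigl(\pm4\pm2\pm\theta(w)\bigr),\\
2^7\gamma_a(4)&=\sum_{w\in\{0,1\}^2}\ \sum_{u\in Z}\pi(0w)\pi(1w)\bigl(4e_0+2e_1+\theta(w)e_2\bigr).
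\end{align*}
We take congruences in $\ZZ[1/3]$. If exactly one of $00$ and $11$ lies in $Z$, then the first sum is $2$ modulo $4$, so $\gamma_a(2)\ne0$.

Otherwise both lie in $Z$, and $\theta(w)\equiv2\eps\pmod8$ for all $w$. Each of the twelve terms of the second sum is then $0$ or $4$ modulo $8$, according as $e_1e_2=\eps$ or $e_1e_2=-\eps$. For fixed $u$, the sixteen words $u01w$, $u10w$, $u011w$, $u100w$ end in the sixteen different words of length $4$. Since $b(v0)b(v1)=h(v0)h(v1)$, where $h$ is attached to $b$ by \eqref{eq:basic}, we obtain
\[
\prod_{w}e_1e_2=\prod_{|v|=4}h(v)=\prod_{|v|=4}\chi(v)=(-1)^{4-|Z|}=-1.
\]
Thus each of the three words $u$ contributes an odd number of terms congruent to $4$. Hence $\gamma_a(4)\ne0$.

\smallskip
\textit{Case 3: $|Z|=2$.} Again $\ell=4$. Let $\bar v$ be the word $v$ with $0$ and $1$ exchanged, and now let $h$ be attached to $a$. Replacing $h(v)$ by $h(\bar v)h(1111)$ for $|v|=4$ preserves all correlation coefficients, by \eqref{eq:product} and Lemma \ref{lem:pairs}, because $(x,y)\mapsto(\bar y,\bar x)$ permutes the $m$-pairs. It replaces $Z$ by $\{\bar u:u\in Z\}$, because $\chi(1u1)=\prod_{i,j}h(iuj)$. So only four sets $Z$ need to be considered.

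Write $(p,q,r,s)=(\chi(1),\chi(11),\chi(101),\chi(111))$. By \eqref{eq:bracket},
\[
T:=2^7\gamma_a(8)=4\langle0,1\rangle+2\langle01,10\rangle+\langle011,100\rangle+\frac{\langle0111,1000\rangle}{2-\eps}.
\]
Each bracket is a sum of four signs, read off from its definition. For example, $\langle 0,1\rangle=p+pq+pr-pqr$ when $Z=\{00,01\}$. All the values are listed below. In the third row $\eps=pqs$, and in the others $\eps=-pqs$.
{\small\[
\begin{array}{c|cccc}
Z&\langle0,1\rangle&\langle01,10\rangle&\langle011,100\rangle&\langle0111,1000\rangle\\ \hline
00,01&p(1+q+r-qr)&(1+q)(1+r)&-p(1-q)(1-r)&s(1-q)(1-r)\\
00,10&p(1+q+r-qr)&(1+q)(1+r)&p(1+r)(s+q)&(1+r)(s-q)\\
00,11&p(1+rs+2qs)&2(1-qrs)&p(1+q)(1+rs)&s(1+q)(1+rs)\\
01,10&p(1+rs-2qr)&2(1-q)&p(1-q)(1+rs)&-s(1-q)(1+rs)
\end{array}
\]}%
We solve $T=0$ row by row.
\begin{enumerate}
\item If $q\ne r$, then $T=8p$. If $q=r=-1$, then $T=-12p+4s/(2-\eps)\neq0$. If $q=r=1$, then $T=8p+8$, which vanishes only for $p=-1$.
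\item If $r=-1$, then $T=8pq$. If $r=1$, then $T$ differs from a multiple of $8$ by $\pm4$ or $\pm4/3$. There are no solutions.
\item If $r=s$, then $T$ differs from a multiple of $16$ by $\pm8$ or $\pm8/3$. If $r=-s$, then $T=8pqs+4(1+q)$, which vanishes only for $q=1$, $p=-s$.
\item If $q=1$, then $T=4p(1+rs-2r)$, which vanishes only for $r=s=1$. If $q=-1$ and $r=s$, then $T$ differs from an odd multiple of $8$ by $0$ or $\pm16/3$. If $q=-1$ and $r=-s$, then $T=8-8ps$, which vanishes only for $p=s$.
\end{enumerate}

Four families remain, and for them we evaluate $\gamma_a(24)$. The $3$-pairs are $(00,11)$ and, for each length $t=j+3\ge3$,
\[
(01^j01,\,10^j00),\qquad(01^j10,\,10^j01),\qquad(01^j11,\,10^j10).
\]
Let $N_t$ be the sum of the brackets of the $3$-pairs of length $t$. Then $N_{t+1}=\eps N_t$ for $t\ge6$, so
\[
2^9\gamma_a(24)=8N_2+4N_3+2N_4+N_5+N_6/(2-\eps).
\]
The next table gives the individual brackets, in the order just listed.
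{\small\[
\begin{array}{c|c|c|c|c}
Z&00,01&00,11&01,10&01,10\\
(p,q,r,s)&(-1,1,1,s)&(-s,1,-s,s)&(p,1,1,1)&(s,-1,-s,s)\\
\eps&s&-1&-p&1\\ \hline
t=2&0&4&4&-4\\
t=3&4,\ 0,\ 0&2+2s,\ 0,\ 2-2s&0,\ 0,\ 0&2-2s,\ -4,\ 2+2s\\
t=4&-4,\ 4,\ 0&2-2s,\ 0,\ 2+2s&0,\ 0,\ 0&2+2s,\ 4,\ 2-2s\\
t=5&-4,\ -4s,\ 0&0,\ 0,\ 0&0,\ 0,\ 0&-2-2s,\ 4,\ 2s-2\\
t=6&4s,\ -4,\ 0&0,\ 0,\ 0&0,\ 0,\ 0&2+2s,\ 4,\ 2-2s\\ \hline
2^9\gamma_a(24)&8\text{ or }40/3&56&32&-8
\end{array}
\]}%
In each family $\gamma_a(24)\ne0$.
\end{proof}

\subsection{Counting}
It remains to determine which periodic factors are allowed.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:necessary}, we may assume that $\ell\in\{2,3,4\}$ and $Z=\emptyset$. The words of $A$ shorter than $\ell$ can be chosen freely, which gives $2$, $4$ and $16$ sequences $b$ respectively.

Consider an $m$-pair $(x,y)$. If $|x|>4-\ell$, then the letter changed in \eqref{eq:flip} is not among the last three. Changing it does not affect $\pi$, so $C_a(x,y)=0$. If $|x|\le4-\ell$, then $a(zx)a(zy)$ depends only on the last $3-|x|$ letters of $z$. By Lemma \ref{lem:pairs},
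\[
8\gamma_a(m)=\sum a(n)a(n+m),
\]
where the sum runs over all $n$ with $0\le n<n+m<8$ and $\floor{n/2^{4-\ell}}=\floor{(n+m)/2^{4-\ell}}$.

For fixed $b$, choosing $\pi$ amounts to choosing the seven signs $\delta_j=a(j-1)a(j)$, $1\le j\le7$. If $\ell=4$, all the sums are empty, and all $128$ choices give noncorrelated sequences. If $\ell=3$, the only condition is $\delta_1+\delta_3+\delta_5+\delta_7=0$, which leaves $6\cdot8=48$ choices. If $\ell=2$, the conditions for $m=3,2,1$ are
\begin{gather*}
\delta_1\delta_2\delta_3=-\delta_5\delta_6\delta_7,\qquad
\delta_2(\delta_1+\delta_3)=-\delta_6(\delta_5+\delta_7),\\
\delta_1+\delta_2+\delta_3+\delta_5+\delta_6+\delta_7=0.
\end{gather*}
The second gives $\delta_1\delta_3=\delta_5\delta_7$, and then the first gives $\delta_6=-\delta_2$. The second and third now force $\delta_3=-\delta_1$ and $\delta_7=-\delta_5$. These three relations are also sufficient, so there are $16$ choices.

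By the uniqueness in Lemma \ref{lem:factor}, the total is
\[
16\cdot128+4\cdot48+2\cdot16=2272.\qedhere
\]
\end{proof}

\end{document}
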